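# Smoothing elliptic surfaces with arbitrarily many Wahl singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every projective elliptic surface with only Wahl singularities and relatively nef canonical class has a projective $\mathbb Q$-Gorenstein smoothing. This is the converse of Kawamata's description of moderate degenerations. D. Lee and Y. Lee proved it for non-isotrivial rational surfaces with a section and at most two modified fibers. We also smooth arbitrary genus-zero trees of elliptic surfaces glued along twisted fibers. Finally, we show that the theorem fails for log canonical rational homology disk singularities.

## 1. Introduction

We work over $\mathbb C$. A *T-singularity* is a Du Val singularity or a singularity $\frac1{dh^2}(1,dha-1)$ with $\gcd(a,h)=1$. The latter is a *Wahl singularity* if $d=1$ and $h\ge2$.

A *$\mathbb Q$-Gorenstein deformation* of $X$ is a flat proper family $\mathcal X\to\Delta$ over a disc, with central fiber $X$, such that $\mathcal X$ is normal and $K_{\mathcal X}$ is $\mathbb Q$-Cartier. It is a *smoothing* if $X_t$ is smooth for $t\neq0$.

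### Known results

Kawamata [Ka, Theorem 4.2] showed that the central fiber of a minimal moderate degeneration of surfaces of Kodaira dimension one is an elliptic surface with Wahl singularities. The fibers through the singular points have type $mI_d(r,a)$, $II(2),\dots,II(5)$, $III(2)$, $III(3)$ or $IV(2)$. The best existence results that I know are the following.

- D. Lee and Y. Lee [LL, Theorem 4.3] smooth such a surface if its resolution is a non-isotrivial rational elliptic surface with a section, and there are at most two fibers of these types.
- They also smooth unions of two rational elliptic surfaces along twisted fibers $I_0^*|I_0^*$, $II|II^*$, $III|III^*$ or $IV|IV^*$ [LL, Theorem 5.2, Corollary 5.3]. Each component may have one multiple fiber. These fibers must have coprime multiplicities and smooth reductions, and the moduli map must be étale at them.
- Canedo and Urzúa [CU] extend Kawamata's classification to singularities with a rational homology disk smoothing (QHD singularities). They realize all QHD degenerations of Dolgachev surfaces with one singular point. They also prove that certain two-component surfaces with two additional Wahl singularities are unobstructed.
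- Ascher and Bejleri [AB] smooth genus-zero twisted stable maps to $\overline{\mathcal M}_{1,1}$. This treats trees of twisted elliptic surfaces with a section.

The smoothings in [LL] and [CU] rest on the vanishing of local-to-global obstructions. For a surface with $k$ Kawamata fibers over a curve of genus $g$, the obstruction space has dimension at least $3g-3+\chi(\mathcal O_X)+k$ (Remark 2.2). The general case therefore needs another method.

### New results

**Definition.** Let $f:X\to C$ be a morphism with connected fibers from a projective surface onto a connected projective nodal curve. We call $f$ *admissible* if:

(i) Over the smooth locus of $C$, the surface $X$ is normal with only T-singularities, all but finitely many fibers are smooth of genus one, and $K_X$ has degree zero on every fiber component.

(ii) Near each node, $f$ is the quotient of a smooth family of genus-one curves over $\{uv=0\}$ by a group $\mu_n$, $n\geq1$, acting on the base by $(\zeta u,\zeta^{-1}v)$.

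Each smooth point $p\in C$ has a *virtual multiplicity* $M_p\in\mathbb Z_{>0}$: its coefficient in the canonical bundle formula is $1-1/M_p$ (Lemma 2.1). For Kawamata's fibers, $M_p$ is $mr$ or $r$. At nodes we put $M_p=1$.

A smoothing is *fibered* if $f$ extends to a morphism to a deformation $\mathcal C$ of $C$, with $X_t\to C_t$ relatively minimal for $t\ne0$.

**Theorem A.** *Let $f:X\to C$ be admissible. Suppose that either*

*(a) $C$ is smooth, of any genus, and $X$ has only Wahl singularities; or*

*(b) $C$ has arithmetic genus zero.*

*Then $X$ has a projective fibered $\mathbb Q$-Gorenstein smoothing. The multiplicities of the multiple fibers of $X_t$ are the numbers $M_p\geq2$. In case (a), all $X_t$ can be chosen to have the same Jacobian as $X$.*

Thus all four hypotheses of [LL, Theorem 4.3] can be removed: rationality, the section, non-isotriviality, and the bound on the number of fibers. For example, modify the twelve nodal fibers of a general rational elliptic surface. It follows that any twelve Wahl singularities occur together on a limit of smooth elliptic surfaces with $p_g=q=0$.

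Part (b) contains the gluing results of [LL]. Near the double curve, each of their components is a $\mu_n$-quotient of a smooth family, with $n\in\{2,3,4,6\}$. The elliptic cover of the double curve is determined by its branch points and their orders, so the gluing lifts. The weights $\frac1n(1,1)$ and $\frac1n(1,-1)$ then give (ii). Part (b) allows any number of components, multiple fibers and T-singularities, with no coprimality or étaleness assumption.

Theorem A follows from a lifting theorem. The charts in (ii) make $C$ a twisted curve in the sense of [AV]. The Jacobian of $f$ is given by *Weierstrass data* on this twisted curve:
$$y^2=x^3+Ax+B,\qquad A\in H^0(L^4),\quad B\in H^0(L^6).$$
The equation is minimal at smooth points, and its discriminant is nonzero at nodes. A *deformation* of the data consists of a deformation $\mathcal C\to\Delta$ of the twisted curve, with charts $\{uv=\tau(t)\}/\mu_n$, and extensions of $L$, $A$ and $B$. We write $W$ for the resulting Weierstrass family.

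**Theorem B.** *Let $f$ be admissible, and fix a deformation of its Weierstrass data with $C_t$ smooth for $t\ne0$. After a finite base change and shrinking $\Delta$, there is a projective $\mathbb Q$-Gorenstein deformation $\mathcal X\to\mathcal C\to\Delta$ of $f$ such that, for $t\neq0$:*

1. *$X_t$ has at most Du Val singularities, and its minimal resolution is a relatively minimal elliptic surface with Jacobian $W_t$.*
2. *There is one multiple fiber of type $M_pI_0$ for each $p$ with $M_p\ge2$, and there are no others.*
3. *$X_t$ is smooth if all singularities in (i) are Wahl, or if $W_t$ has reduced discriminant.*

Our last two results concern the larger class of singularities studied in [CU].

**Theorem C.** *Let $X$ and $X'$ be normal projective elliptic surfaces with rational singularities, over the same smooth curve and with the same Jacobian. Suppose that near each point of the base, either $X\cong X'$ compatibly with the Jacobians, or $X$ satisfies (i) with only Wahl singularities. If $X'$ has a fibered $\mathbb Q$-Gorenstein smoothing, then $X$ has a projective one.*

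**Theorem D.** *There is a normal projective elliptic surface $X$ with $K_X$ nef, whose only singularity is a log canonical QHD singularity, and which has no $\mathbb Q$-Gorenstein smoothing.*

So Theorem A(a) does not extend to all the fibers classified in [CU].

To prove Theorem B, we move a logarithmic transform into a singular fiber and identify the limit with the given germ of $X$. We then glue the local families by translations. The link between logarithmic transforms and Wahl singularities goes back to [Ka] and [FS]. Regluing by translations is Kodaira's technique [Ko], and our use of torsors over a bidisc is in the spirit of [N2].

## 2. Fibers over smooth points

Every T-singularity has a crepant partial resolution with only Wahl singularities, its *M-resolution*. In the Du Val case this is the minimal resolution. After a finite base change, any one-parameter $\mathbb Q$-Gorenstein deformation of the singularity is the blow-down of one of its M-resolution ([BC], [KM, Theorem 4.28]). For a smoothing, this does not change the general fiber.

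Let $p$ be a smooth point of $C$, and let $s$ be a coordinate on a disc $D$ centered at $p$. Let $S\to D$ be the smooth relatively minimal model of $X$, and let $m$ be the multiplicity of its central fiber. Recall that additive fibers have $m=1$.

The translation-invariant form $\omega=dx/y$ defines a relative one-form on the smooth fibers of $X$. Put $\Omega=ds\wedge\omega$. Kodaira's canonical bundle formula says
$$\operatorname{div}_S\Omega=(1-1/m)\operatorname{div}_S s.\tag{1}$$
On $X$, the divisor of $\Omega$ is supported on the fiber and is numerically trivial. By Zariski's lemma,
$$\operatorname{div}_X\Omega=\lambda\operatorname{div}_X s\tag{2}$$
for some $\lambda=\lambda_p\in\mathbb Q$. The log discrepancy of a divisor $E$ over $X$ is therefore
$$\alpha(E)=1+\operatorname{ord}_E\Omega-\lambda\operatorname{ord}_Es.$$
It is always positive, and it equals $1$ for the components of the fiber of $X$. Since $\Omega$ is holomorphic on $S$, we have $\lambda\ge0$. Positivity of $\alpha$ on a component of multiplicity $m$ in $S$ gives $\lambda<1$.

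The next two lemmas recover the part of Kawamata's classification that we need, without assuming that $X$ is smoothable.

**Lemma 2.1.** *We have $\lambda=1-1/M$ for a positive integer $M=M_p$.*

*Proof.* Pass to the M-resolution. Replace $C$ by the normalization of the component through $p$, and replace all other fibers by their smooth relatively minimal models. This does not change $\lambda_p$. The new surface is projective by Artin's contraction theorem, and $K_X^2=0$.

A Wahl singularity contributes no correction term to Riemann–Roch for $\omega_X^{[k]}$. Indeed, the correction is local, so it can be computed on a projective toric surface with just that singularity. Such a surface has a $\mathbb Q$-Gorenstein smoothing [HP, Proposition 3.1], along which $K^2$ and $\chi(\omega^{[k]})$ are constant. Hence $\chi(\omega_X^{[k]})=\chi(\mathcal O_X)=\deg L$ for all $k$.

By (2),
$$f_*\omega_X^{[k]}=(\omega_C\otimes L)^k\Big(\sum_q\lfloor k\lambda_q\rfloor q\Big).$$
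Relative duality gives $\mathcal Hom(R^1f_*\omega_X^{[k]},\omega_C)=f_*\omega_X^{[1-k]}$. Thus
$$\chi(\omega_X^{[k]})=\deg L+\sum_q\big(\lfloor k\lambda_q\rfloor+\lfloor(1-k)\lambda_q\rfloor\big)-\operatorname{length}\operatorname{Tors}R^1f_*\omega_X^{[k]}.$$
Each summand is at most $\lfloor\lambda_q\rfloor=0$, so each vanishes. If $1/(1-\lambda)$ were not an integer, then for $k=\lceil1/(1-\lambda)\rceil$ the summand at $p$ would be $(k-2)+(1-k)=-1$. ∎

**Remark 2.2.** Suppose $C$ is smooth of genus $g$, and $\lambda>0$ at $p_1,\dots,p_k$. At these points $\Omega$ vanishes on every fiber component, so $\frac{ds}s\otimes\Omega$ is regular in codimension one. Hence $H^0(\omega_C^2\otimes L(\sum p_i))$ embeds in $\operatorname{Hom}(T_X,\omega_X)=H^2(T_X)^\vee$. This gives the bound in the introduction.

**Lemma 2.3.** *Suppose the fiber of $S$ is additive, and fix $M\geq2$. There is at most one normal proper model $X\to D$ of $S$ that agrees with $S$ over $D\setminus0$, has only Wahl singularities, and satisfies (2) with $\lambda=1-1/M$. If it exists, then $(S,\lambda\operatorname{div}s)$ is klt.*

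*Proof.* Here $\alpha$ is also the log discrepancy for $(S,\lambda\operatorname{div}s)$, so this pair is klt. The log canonical thresholds of $II$, $III$, $IV$ are $5/6$, $3/4$, $2/3$. Those of the other additive fibers are at most $1/2$. This leaves the seven cases in the table below.

On the minimal log resolution $\hat S$, the fiber is
$$NE_0+\sum_{i=1}^3(N/n_i)E_i,\qquad E_0^2=-1,\quad E_i^2=-n_i,$$
with three disjoint curves $E_i$ meeting $E_0$. The values of $(N;n_1,n_2,n_3)$ are $(6;2,3,6)$, $(4;2,4,4)$ and $(3;3,3,3)$. The form $\Omega$ has order $N-2$ on $E_0$ and order $N/n_i-1$ on $E_i$. Hence
$$\alpha(E_0)=N/M-1,\qquad \alpha(E_i)=N/(Mn_i).$$

For a divisor $E$ over the fiber, let $\ell(E)\in\mathbb Z_{\ge0}$ be its log discrepancy for $(\hat S,\sum_{j=0}^3 E_j)$. Then $\alpha(E)=\ell(E)+\sum_j\alpha(E_j)\operatorname{ord}_EE_j$. So $\alpha(E)=1$ forces $\ell(E)=0$. This means that $E$ is monomial at some point $E_0\cap E_i$. Its coprime weights $x=\operatorname{ord}_EE_0$ and $y=\operatorname{ord}_EE_i$ satisfy
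$$x(N-M)+yN/n_i=M.$$
Denote this divisor by $(x,y)_{n_i}$, and say that it lies on the $i$-th leg. Thus $(1,0)=E_0$ and $(0,1)=E_i$.

Suppose that, among the components of $X$ on this leg, $(x,y)_{n_i}$ has the largest $y/x$, and that $x>0$. The curves beyond it contract to a cyclic quotient singularity of order $xn_i+y$. The order of a Wahl singularity is a square. The table lists all solutions, with the relevant orders in angle brackets.

| Fiber, $M$ | Solutions | Not excluded |
|---|---|---|
| $II,2$ | $(0,1)_3$ | $(0,1)_3$ |
| $II,3$ | $E_0\langle6\rangle$, $(0,1)_2$ | $(0,1)_2$ |
| $II,4$ | $(1,1)_3\langle4\rangle$, $(1,2)_6\langle8\rangle$ | $(1,1)_3$ |
| $II,5$ | $(2,1)_2\langle5\rangle$, $(3,1)_3\langle10\rangle$, $(1,2)_3\langle5\rangle$, $(4,1)_6\langle25\rangle$, $(3,2)_6\langle20\rangle$, $(2,3)_6\langle15\rangle$, $(1,4)_6\langle10\rangle$ | $(4,1)_6$ |
| $III,2$ | $E_0$, $(0,1)_2$ | both |
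| $III,3$ | $(1,1)_2\langle3\rangle$, $(2,1)_4\langle9\rangle$, $(1,2)_4\langle6\rangle$ | $(2,1)_4$ on two legs |
| $IV,2$ | $(1,1)_3\langle4\rangle$ | $(1,1)_3$ on three legs |

In the last three rows, using a proper nonempty subset of the remaining divisors creates a singularity with one of these resolution chains:

- $[2]$ or $[3,3]$, for $III,2$;
- $[4,3,2]$, for $III,3$;
- $[3,3]$ or $[3,2,3]$, for $IV,2$.

The orders are $2$, $8$, $18$, $8$, $12$, and none is a square. So the fiber components of $X$ are exactly those in the last column. They determine the normal model $X$. ∎

## 3. Local liftings

In this section $X$ has only Wahl singularities over the smooth locus of $C$. Fix a deformation of the Weierstrass data as in Theorem B. We freely shrink neighborhoods and make base changes $t\mapsto t^k$.

A small neighborhood $U\subset\mathcal C$ of a point $p\in C$ is a bidisc $D\times\Delta$ or a quotient $\{uv=\tau(t)\}/\mu_n$. At its boundary it has one or two *collars* of the form $(\text{annulus})\times\Delta$, over which $W$ is smooth.

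A *local lifting* at $p$ is a proper map $\mathcal X_p\to U$ from a normal threefold, with the following properties.

- It restricts to $f$ at $t=0$.
- Over the collars it is a $W$-torsor extending the torsor $X$.
- For $t\ne0$ it is a smooth relatively minimal elliptic surface with Jacobian $W_t$.

**Proposition 3.1.** *Every $p$ has a local lifting on which a multiple of the canonical divisor is trivial. For $t\neq0$, it has a single multiple fiber, of type $M_pI_0$, if $M_p\ge2$, and none otherwise.*

We distinguish four cases. Write $M=M_p$.

### Case 1: $p$ is smooth and $M=1$

Here $\alpha\ge1$, so $X$ is canonical and hence smooth. Thus $X=S$ and $m=1$. A local section identifies $X$ with the minimal resolution of $W_0$. Take a simultaneous minimal resolution of $W$.

### Case 2: $p$ is a node

Let $V$ be the germ $\{uv=\tau(t)\}$, let $V_0=V\cap\{t=0\}$, and let $G=\mu_n$. Let $J$ be the fiber of $W$ at the origin. Equivariant $W$-torsors on $V$ are classified by $H^1(G,W(V))$.

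Evaluation $W(V)\to J$ is surjective, and the exponential identifies its kernel with a complex vector space. Hence $H^1(G,W(V))=H^1(G,J)$. The same holds for $V_0$, so the equivariant torsor in (ii) extends over $V$.

Let $\mathcal X_p$ be its quotient by $G$. The action is free for $t\ne0$ and in codimension one. The canonical sheaf upstairs has a semi-invariant generator. This gives all the required properties.

### Case 3: $M\ge2$ and $S$ has a fiber of type $mI_d$

Let $\ell(E)\in\mathbb Z_{\ge0}$ be the log discrepancy for $S$ with its reduced fiber as boundary. By (1),
$$\ell(E)=1+\operatorname{ord}_E(\Omega/s),\qquad \alpha(E)=\ell(E)+\tfrac1M\operatorname{ord}_Es.$$
So every fiber component of $X$ has $\ell=0$ and multiplicity $M$. In particular, $X$ with its reduced fiber is log canonical.

Let $Y$ be the normalization of the base change $s=u^M$, and put $G=\mu_M$. The map $Y\to X=Y/G$ is étale in codimension one. The Cartier divisor $\Gamma=\{u=0\}$ is reduced, the pair $(Y,\Gamma)$ is log canonical, and $du\wedge\omega$ generates $K_Y$. Therefore $\Gamma$ is a connected nodal curve with trivial dualizing sheaf. It is smooth if $d=0$, and a cycle of rational curves if $d>0$. The group $G$ acts freely at its general points and trivially on $H^0(\omega_\Gamma)$.

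If $d=0$, then $G$ acts freely on $\Gamma$ by translations. Extend $Y$ over the $(u,t)$-bidisc as in Case 2, and take the quotient.

Now let $d>0$. Mark $Y$ by a $G$-invariant set of disjoint general sections meeting every component of $\Gamma$. The pointed curve $\Gamma$ is then stable. Its universal deformation space $V$ is smooth, and $G$ acts on $V$ and on the universal curve.

Choose coordinates $(z_1,\dots,z_k,z')$ on $V$, where $z_i$ is a smoothing parameter of the $i$-th node. By averaging, we may assume that $G$ permutes the lines $\mathbb Cz_i$ and acts linearly on $z'$. On $V$ we have
$$1/j=\epsilon(z,z')\,z_1\cdots z_k$$
with $\epsilon$ a unit. The surface $Y$ is induced by an equivariant map $u\mapsto(z(u),z'(u))$.

Let $h_i$ be the order of the stabilizer of the $i$-th node. This stabilizer acts faithfully on $du\wedge\omega$, so $Y$ is locally the index-one cover of a point of index $h_i$. That point is Wahl or smooth, so the cover is $xy=u^{h_i}$. Hence $z_i(u)=u^{h_i}\epsilon_i(u)$ with $\epsilon_i$ a unit. Comparing leading terms shows that the stabilizer fixes $z_i$ and $\epsilon_i$. Each orbit of nodes contributes $M$ to $\operatorname{ord}_u(1/j)=Md$, so there are $d$ orbits.

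After base change, the $j$-function of $W$ satisfies
$$1/j_W=(\text{unit})\cdot\prod_{l=1}^d(s-c_l(t)).$$
Choose $b(t)$ with $b(0)=0$, different from every $c_l(t)$, and set $s=b(t)+u^M$. For a representative $i$ of the $l$-th orbit, choose after base change a function $\delta_l(t)$ with $\delta_l^{M/h_i}=c_l-b$. Put
$$\tilde z_i(u,t)=(u^{h_i}-\delta_l(t))\,\epsilon_i(u),$$
and define the other coordinates in the orbit by equivariance. Their product is a unit times $s-c_l(t)$.

The equation $j(w\tilde z,z')=j_W$, in a scalar unknown $w$, now takes the form
$$w^k\epsilon(w\tilde z,z')=\theta(u,t)$$
with $\theta$ a unit. At $t=0$ it has the solution $w=1$. By the implicit function theorem it has a unique solution $w(u,t)$ near $1$. Uniqueness makes $w$ invariant under $G$.

Let $\mathcal Y$ be the family induced by $(w\tilde z,z')$, and put $\mathcal X_p=\mathcal Y/G$. For $t\ne0$ the functions $\tilde z_i$ have simple zeros, all away from $u=0$. So the surface $Y_t$ and its fiber over $u=0$ are smooth. On that fiber $G$ preserves the holomorphic one-form and permutes the markings freely, so it acts freely by translations. Thus $Y_t/G$ is smooth with exactly one multiple fiber, of type $MI_0$. A multiple of $K_{\mathcal X_p}$ is trivial because $K_{\mathcal Y}$ has a semi-invariant generator.

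It remains to identify the Jacobian. Extend $\omega$ to an invariant generator of the Hodge bundle of $\mathcal Y$. The corresponding Weierstrass coefficients $A',B'$ are functions of $(s,t)$. They are units, agree with $A,B$ at $t=0$, and satisfy $A'^3/B'^2=A^3/B^2$. Let $\gamma$ be the square root of $AB'/(A'B)$ that equals $1$ at $t=0$. Then $(A',B')=(\gamma^4A,\gamma^6B)$, as required.

### Case 4: $M\geq2$ and $S$ has an additive fiber

Choose a curve $s=b(t)$ through the origin of $U=D\times\Delta$ that is not contained in the discriminant. Let $\Sigma$ be its union with the discriminant. We may assume that $\Sigma$ avoids the collar, meets $t=0$ only at the origin, and is étale over $\Delta\setminus0$.

**Step 1: a torsor over $U\setminus\Sigma$.** Fix $t_1\neq0$. The group $\Pi=\pi_1(D\setminus\Sigma_{t_1})$ is free on loops around the punctures. Define
$$\rho:\Pi\to(\mathbb Z/M)^2\rtimes SL_2(\mathbb Z/M)$$
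as follows. A generator around a discriminant point goes to $(0,T)$, where $T$ is its monodromy on $W[M]$. The generator around $b(t_1)$ goes to $(\eta,1)$, where $\eta$ has order $M$.

By the Zariski–van Kampen theorem, $\pi_1(U\setminus\Sigma)$ is the quotient of $\Pi$ by the relations $\beta(\gamma)=\gamma$, where $\beta$ is the braid monodromy around $t=0$. A base change of degree $k$ replaces $\beta$ by $\beta^k$. There are only finitely many homomorphisms from $\Pi$ to a given finite group, so $\rho\circ\beta^k=\rho$ for some $k>0$. After this base change, $\rho$ defines a $W[M]$-torsor $P$ on $U\setminus\Sigma$.

Put $\mathcal Z^\circ=P\times^{W[M]}W$. Multiplication by $M$ on the second factor gives a finite étale map $\mathcal Z^\circ\to W|_{U\setminus\Sigma}$. By the Grauert–Remmert theorem, it extends to a finite normal cover $\phi:\bar{\mathcal Z}\to W$. This cover is projective over $U$.

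For $t\neq0$, the torsor $P$ has a section near each discriminant point, because the local monodromy has a fixed point. The induced section of $\mathcal Z^\circ$ lies over the zero section of $W$, so it extends by finiteness. Near $b(t)$, the construction is a logarithmic transform of order $M$. Thus the relatively minimal model for $t\ne0$ has exactly one multiple fiber, of type $MI_0$.

**Step 2: an inequality.** By Lemma 2.3, we can choose a rational $\lambda'>\lambda$ such that $(W_0,\lambda'\operatorname{div}s)$ is klt. By inversion of adjunction [KM, Theorem 5.50], the pair
$$(W,\ W_0+\lambda'\operatorname{div}(s-b))$$
is log canonical after shrinking.

The form $\Theta=dt\wedge ds\wedge\omega$ generates $K_W$. Its pullback by $\phi$ is $M$ times the analogous form on $\mathcal Z^\circ$, which we also call $\Theta$. Log canonicity is preserved by finite crepant pullback [KM, Proposition 5.20]. Hence every divisor $E$ over $\bar{\mathcal Z}$ satisfies
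$$1+\operatorname{ord}_E\Theta\ge\operatorname{ord}_Et+\lambda'\operatorname{ord}_E(s-b).$$
If $E$ lies over the origin of $U$, then $\operatorname{ord}_E(s-b)>0$, and so
$$1+\operatorname{ord}_E\Theta-\lambda\operatorname{ord}_E(s-b)>\operatorname{ord}_Et\geq1.\tag{3}$$

**Step 3: a minimal model.** Resolve $\bar{\mathcal Z}$ and run the minimal model program over a neighborhood of a smaller closed bidisc. For projective morphisms of analytic threefolds, this program exists and terminates: see [N1], [Mo], [KM, Theorem 6.17], and the framework in [Fu].

We obtain a terminal threefold $\mathcal Z$, projective over $U$, with $K_{\mathcal Z}$ relatively nef. The smooth elliptic fibration $\mathcal Z^\circ$ is unchanged. Terminal threefold singularities are isolated, so $Z_t$ is smooth and relatively minimal for small $t\ne0$.

Consider
$$R=\operatorname{div}\Theta-\lambda\operatorname{div}(s-b)\sim_{\mathbb Q}K_{\mathcal Z}.$$
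By Step 1 and (1), no component of $R$ meets $t\neq0$. Also, $R$ vanishes on $\mathcal Z^\circ$. So $R$ is supported over the origin. By (3), every prime divisor of $\mathcal Z$ over the origin has positive coefficient in $R$.

Suppose $R\ne0$. A general relatively very ample surface $H\subset\mathcal Z$ is generically finite over $U$, and $R|_H$ is a nonzero effective exceptional divisor. Then $(R|_H)^2<0$, contradicting nefness. Hence $R=0$, and $\mathcal Z$ has no divisor over the origin.

**Step 4: the central fiber.** By Step 3, $Z_0$ is irreducible and reduced. Inequality (3) says that $(\mathcal Z,Z_0)$ is plt over the origin, and elsewhere the pair is smooth. Thus $Z_0$ is normal and klt [KM, 5.50, 5.51]. It has a $\mathbb Q$-Gorenstein smoothing, so it has only T-singularities [KSB, Proposition 3.10]. By adjunction, $R=0$ gives
$$\operatorname{div}_{Z_0}\Omega=\lambda\operatorname{div}_{Z_0}s.$$

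After base change, pass to the simultaneous M-resolution $\mathcal X_p$. Its central fiber has only Wahl singularities and satisfies the same equation. Additive fibers are not multiple, so local sections identify both this surface and $X$ bimeromorphically with $W_0$, compatibly with the torsor structures. By Lemma 2.3 they are isomorphic. This proves Proposition 3.1. ∎

## 4. Proof of Theorem B

Let $X^+\to X$ be the M-resolution over the smooth locus of $C$. Let $H$ be the pullback of an ample line bundle on $X$.

**Gluing.** Over the locus of smooth fibers, the sheaf $\mathcal W$ of sections of $W$ fits into
$$0\to\Lambda\to L^{-1}\to\mathcal W\to0,$$
with $\Lambda$ a local system. Let $V$ be an open Riemann surface or a collar. Then $V$ is Stein and has the homotopy type of a graph. Hence $H^1(V,\mathcal W)=0$, and $H^0(V,\mathcal W)$ is an extension of $H^1(V,\Lambda)$ by a quotient of $H^0(V,L^{-1})$. So every torsor on $V$ is trivial. Moreover, every trivialization over the central annulus of a collar extends over the collar.

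Choose a finite set $Q\subset C$ that meets every component and contains the nodes and all points with non-smooth fiber. Trivialize the torsor $X^+$ over $C\setminus Q$. At each $p\in Q$, take the local lifting of Proposition 3.1 and extend the trivialization over its collars. Glue these liftings to the restriction of $W$ to the complement of smaller neighborhoods of $Q$.

We obtain a flat proper analytic deformation of $X^+\to C$. It has all the required properties for $X^+$, except possibly projectivity.

**Extending $H$.** On each component of $C$, choose a general point $q$ and a coordinate neighborhood $D_q\times\Delta\subset\mathcal C$, with coordinate $z$ on $D_q$. Let $\partial$ be the vertical vector field dual to $\omega$. Cut out the part over $D_q\times\Delta$ and reglue it along its collar by the translation
$$\exp\Big(\sum_{k=1}^{K}c_{q,k}z^{-k}\partial\Big).$$
This gives a flat proper family $\pi$ with parameters $(t,c)$. Locally over $\mathcal C$, nothing has changed.

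The projective surface $X^+$ is locally a finite quotient of a smooth or normal crossing surface, so it is Du Bois. Thus $H^i(X^+,\mathbb C)\to H^i(X^+,\mathcal O)$ is surjective for all $i$. This map factors through the stalk of $R^i\pi_*\mathcal O$ at the origin. It follows that these sheaves are locally free near the origin and commute with base change.

The image of $c_1(H)$ under $R^2\pi_*\mathbb Z\to R^2\pi_*\mathcal O$ is therefore a section $o(t,c)$ of a vector bundle, with $o(0,0)=0$. Its derivative in $c_{q,k}$ is the first-order obstruction to extending $H$. In
$$H^2(X^+,\mathcal O)=H^1(C,R^1f_*\mathcal O),$$
this obstruction is represented on the annulus around $q$ by $z^{-k}\nu_q$. Here $\nu_q$ is the derivative at $\varepsilon=0$ of $\exp(\varepsilon\partial)^*H\otimes H^{-1}$.

Since $H$ has positive degree on the fibers, translation of $H$ defines an isogeny onto their $\operatorname{Pic}^0$. So $\nu_q$ generates $R^1f_*\mathcal O$ on $D_q$. For $K\gg0$ we have
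$$H^1\big(C,R^1f_*\mathcal O\otimes\mathcal O(K\textstyle\sum q)\big)=0,$$
and then the classes $z^{-k}\nu_q$ span $H^2(X^+,\mathcal O)$.

By the implicit function theorem, there is a holomorphic $c(t)$ with $c(0)=0$ and $o(t,c(t))=0$. On the corresponding family $\mathcal X^+\to\Delta$, the class $c_1(H)$ comes from a line bundle $\mathcal H$. Classes in $H^1(X^+,\mathcal O)$ lift, so we may arrange that $\mathcal H|_{X^+}=H$. If $X^+=X$, then $\mathcal H$ is relatively ample and the proof is complete.

**Contracting.** In general, replace $H$ by a large multiple. Since T-singularities are rational, $H^1(X^+,H^k)=0$ for all $k>0$. All sections of $H^k$ then lift, and $\mathcal H$ is relatively generated. Its section ring defines a bimeromorphic contraction $\mathcal X^+\to\mathcal X$ onto a normal projective family with central fiber $X$.

By the rigidity lemma, the map to $\mathcal C$ descends after shrinking $\Delta$. The trivializations of multiples of $K_{\mathcal X^+}$, which exist locally over $\mathcal C$, descend as well. So $K_{\mathcal X}$ is $\mathbb Q$-Cartier and the contraction is crepant.

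For $t\ne0$, only $(-2)$-curves in fibers can be contracted. There are none if $W_t$ has reduced discriminant. ∎

## 5. Proof of Theorem A

For (a), apply Theorem B to the constant deformation of the Weierstrass data.

For (b), we need the following lemma. For twisted stable maps it is contained in [AB], which builds on [Ga]. We use the same idea of twisting by a vertical divisor, in a form that also allows additive fibers.

**Lemma 5.1.** *If $C$ has arithmetic genus zero, the Weierstrass data have a deformation with $C_t$ smooth and with reduced discriminant for $t\neq0$.*

*Proof.* For any choice of smoothing parameters $\tau_e(t)$ at the nodes $e$, plumbing gives a deformation of the twisted curve, and $L$ extends to it. We show that $A$ extends for a suitable choice of $\tau_e\not\equiv0$ at the nodes where $A$ vanishes, whatever the other parameters are. The same argument applies to $B$. The two choices do not conflict, since $A$ and $B$ have no common zero at a node.

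If $A\equiv0$, extend it by zero. Otherwise put $N=L^4$. It has nonnegative degree on every component, since the discriminant does not vanish identically there.

Let $Z$ be a connected component of the union of those irreducible components on which $A\equiv0$. Choose a root component in $Z$. Orient all nodes on $Z$, including its boundary nodes, toward the root. Each such node joins a *child*, with chart coordinate $u$, to a *parent*, with chart coordinate $v$.

At a boundary node $e$, let $d_e\ge1$ be the order in $u$ of $A$ on the child. Working toward the root, we construct a nonzero meromorphic section $A_Y$ of $N$ on each component $Y\subset Z$.

Let $e'$ run over the nodes joining $Y$ to its children. The bundle $N|_Y(\sum d_{e'}e')$ has trivial stabilizer action at each $e'$, because $u^{d_{e'}}$ and $v^{-d_{e'}}$ have the same character. It also has nonnegative degree.

- If $Y$ has a parent node $e$, the bundle descends to $\mathbb P^1$ with at most one orbifold point, namely $e$. So it is $\mathcal O(d_ee)$ for some $d_e\geq0$. Choose $A_Y$ with divisor $d_ee-\sum d_{e'}e'$.
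- If $Y$ is the root, the bundle descends to $\mathbb P^1$. Choose $A_Y$ with order exactly $-d_{e'}$ at each $e'$, and no other poles.

Rescale the $A_Y$, working outward from the root, so that they agree at nodes with $d_e=0$. Choose positive integers $h_Y$ for $Y\subset Z$, and put $h_Y=0$ and $A_Y=A|_Y$ on components where $A\not\equiv0$. Since the graph is a tree, we can arrange that
$$h_{\rm parent}-h_{\rm child}=d_el_e$$
with positive integers $l_e$.

When $d_e>0$, let $au^{d_e}$ and $a'v^{-d_e}$ be the leading terms of the two sections at $e$. Set $\tau_e=c_et^{l_e}$, where $c_e^{d_e}=a'/a$. Do this for every $Z$.

The equations $t^{h_Y}$ along the components, and $t^{h_{\rm child}}u^{d_e}$ at these nodes, define an effective Cartier divisor $V$ on the twisted family. By the choice of $c_e$, the sections $t^{h_Y}A_Y$ glue to a section of $N(-V)|_C$.

This section is nonzero on every component, so $\mathcal O_C\to N(-V)|_C$ is injective with finite cokernel. Since $H^1(\mathcal O_C)=0$, we get $H^1(N(-V)|_C)=0$. The section therefore lifts to $N(-V)\subset N$, and the lift restricts to $A$.

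Finally, fix $t_1\ne0$. General Weierstrass data on $C_{t_1}\cong\mathbb P^1$ have reduced, possibly empty, discriminant. Sections of $L^4$ and $L^6$ on $C_{t_1}$ extend over $\mathcal C$, by base change and Cartan's theorems. So we can replace $(A,B)$ by $(A+tA',B+tB')$ to make the discriminant reduced at $t_1$. It is then reduced for all small $t\ne0$. ∎

Theorem A(b) follows from Lemma 5.1 and Theorem B. ∎

## 6. Other rational singularities

**Lemma 6.1.** *Let $X\to C$ be a normal projective elliptic surface with rational singularities over a smooth curve. For any fibered smoothing $F:\mathcal X\to\mathcal C$, the Weierstrass data of the surfaces $X_t$ form a deformation of those of $X$.*

*Proof.* The fibers of $F$ are curves, so $R^1F_*\mathcal O$ commutes with restriction to $C_t$. This restriction is $L_t^{-1}$ for every $t$; at $t=0$ we use that the singularities are rational. So $R^1F_*\mathcal O$ is a line bundle extending $L^{-1}$.

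The Weierstrass coefficients are holomorphic where the fibers are smooth, and they extend holomorphically on each $C_t$. By Cauchy's formula they extend over $\mathcal C$. ∎

### Proof of Theorem C

Apply Lemma 6.1 to the smoothing of $X'$. Where $X\cong X'$, that smoothing provides a local lifting with $\mathbb Q$-Cartier canonical divisor. At the other points, use Proposition 3.1. The first two parts of §4 now apply with $H$ ample, because rational singularities are Du Bois. ∎

### Proof of Theorem D

**The surface.** Let $C$ have genus $5$, and let $L$ be a general line bundle of degree one. Then $H^0(L^4)=0$, and $L^6$ has a section $B$ with six simple zeros. The surface $y^2=x^3+B$ has six fibers of type $II$.

At one zero $p$, use $s=B$ as a coordinate, and form the log resolution $\hat S$ from Lemma 2.3. Let $J$ be the curve $y'^2=x'^3+1$. The substitution
$$s=\sigma^6,\qquad (x,y)=(\sigma^2x',\sigma^3y')$$
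trivializes the family and identifies $E_0$ with $J/\mu_6$. The function $x^3/s$ is a coordinate on $E_0$.

Blow up a point $z\in E_0$ where this coordinate is transcendental, and call the exceptional curve $\Gamma$. Contract the strict transforms of $E_0,\dots,E_3$ to obtain $X$.

The singularity has a central $(-2)$-curve with three legs $-2$, $-3$, $-6$. It is rational, and it is one of the three strictly log canonical QHD singularities (see [CU, §2]). By Artin's theorem, $X$ is projective. Along $\Gamma$, the function $s$ has order $6$ and $\Omega$ has order $5$. Hence
$$K_X\sim_{\mathbb Q}f^*(K_C+L+\tfrac56p)$$
is nef. Suppose that $\mathcal X\to\Delta$ is a $\mathbb Q$-Gorenstein smoothing.

**The smoothing is fibered.** Since $H^0(T_C\otimes L^{-1})=0$, the map $H^1(C,T_C)\to H^1(X,f^*T_C)$ is surjective. At each order, the obstruction to extending $f$ can therefore be removed by changing the deformation of $C$. Artin approximation, applied to the space of maps to the Kuranishi family of $C$, gives an analytic extension $\mathcal X\to\mathcal C$. The class $K_{\mathcal X}$ is numerically trivial on the fibers over $C$, hence on nearby fibers. So $X_t$ is relatively minimal.

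By Lemma 6.1 and semicontinuity of $h^0(L_t^4)$, the coefficient $A$ stays zero. Near $p$, we may therefore write the Jacobian family as $y^2=x^3+s$.

After base change, the multiple fibers near $p$ lie over curves $s=b_i(t)$, with multiplicities $m_i$. By (1),
$$\operatorname{div}(dt\wedge\Omega)=\sum(1-1/m_i)\operatorname{div}(s-b_i).$$
Restricting to $X$ gives $\sum(1-1/m_i)=5/6$. So there is exactly one such curve $s=b(t)$, and its multiplicity is $6$. Additive fibers are not multiple, so $b\not\equiv0$. After a further base change we may assume $b=t^{6k}$.

**A map to $J$.** Near a general point of $\Gamma$, the threefold is smooth and $s-t^{6k}=u^6$, where $u|_X$ is a local equation of $\Gamma$. Choose a surface germ $T\subset\mathcal X$ through this point on which $(u,t)$ are coordinates.

The points $(u,t)$ and $(-u,t)$ of $T$ lie in the same fiber. Their difference defines a holomorphic map $w$ to $J$ on the part $u\sigma\neq0$ of the normal surface germ
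$$\tilde T=\{\sigma^6=u^6+t^{6k}\}.$$
The map $w$ is equivariant for $\mu_6$, which acts on $\sigma$ and acts faithfully on $(J,0)$.

A difference of local sections of an elliptic surface is meromorphic. So $w$ extends on each curve $t=\text{const}\ne0$. Lifting locally to $\mathbb C$ and applying Cauchy's formula shows that $w$ extends to $\tilde T\setminus0$.

Let $\xi$ generate the $\mathbb C^*$-action on $(\sigma,u,t)$ with weights $(k,k,1)$. The function $\xi w$ extends over the origin by normality. It transforms by a nontrivial character of $\mu_6$, so it vanishes there. Dividing each homogeneous part by its weight gives a function $h$ with the same character, with $h(0)=0$ and $\xi h=\xi w$.

Then $w-h$ is constant along orbits. It descends to an equivariant morphism $\bar w:\Phi\to J$, where the orbit curve $\Phi$ is the Fermat sextic with coordinates $(\sigma:u:t^k)$.

Every morphism $\Phi\to J$ is a translate of one defined over $\overline{\mathbb Q}$. The points with $\sigma=0$ are fixed by $\mu_6$, so $\bar w$ sends them to $0$. Thus $\bar w$ itself is defined over $\overline{\mathbb Q}$. The limit of $w$ along $t=0$, $\sigma=u\to0$ is therefore the algebraic point $\bar w(1:1:0)$.

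On the other hand, the arc $T\cap X$ has the form
$$(x,y,s)=(u^2x'(u),\,u^3y'(u),\,u^6),$$
where $e(u)=(x'(u),y'(u))\in J$ and $e(0)$ lies over $z$. Along $t=0$, $\sigma=u$ we have $w=e(u)+e(-u)$, which tends to $2e(0)$. So $e(0)$ is algebraic, contradicting the choice of $z$. ∎
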